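\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{\mathbb C}
\def\R{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Pol}{\mathsf P}

\begin{document}
\title[Regular Hessenberg varieties and partitioned weight polytopes]{Totally nonnegative regular Hessenberg varieties\\ and partitioned weight polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peterson variety, regular Hessenberg variety, total positivity, partitioned weight polytope}

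\begin{abstract}
The totally nonnegative Peterson variety is known to be a cube. We extend this theorem, in all Lie types, to regular Hessenberg varieties $Y(x)$ with the same Hessenberg space. For dominant $x$, the closure of the totally positive part of $Y(x)$ is homeomorphic to a partitioned weight polytope. In particular, every fibre of the equivariant Peterson variety over the dominant chamber has a cube as its totally nonnegative part. We determine all regular $x$ in the nonnegative cone of the Borel subalgebra for which $Y(x)_{\ge0}$ is a ball of full dimension. We also show that the regularity theorem does not extend to arbitrary Hessenberg spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over $\C$ of rank $n$, with a pinning $(B,T,e_i,f_i)_{i\in I}$, and put $H_0=\fb\oplus\bigoplus_{i}\C f_i$. For a regular element $x\in\fg$, the Hessenberg variety
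\[
Y(x)=\{gB\in G/B\mid \Ad_{g^{-1}}x\in H_0\}
\]
is irreducible of dimension $n$ \cite{AFZ,IPW,P2}. For $e=\sum_i e_i$ it is the Peterson variety, and for semisimple $x$ it is the toric variety of the Weyl chambers. The varieties $Y(e+h)$ with $h\in\ft$ are the fibres of the equivariant Peterson variety, which describes the equivariant quantum cohomology of the Langlands dual flag varieties \cite{R2}.

For $Z\subseteq G/B$, let $Z_{>0}$ and $Z_{\ge0}$ be the intersections of $Z$ with Lusztig's totally positive and totally nonnegative parts of $G/B$ \cite{Lu}. The nonempty intersections of $Z_{\ge0}$ with open Richardson varieties are its \emph{Richardson strata}. For $Z=G/B$ they form a regular CW-complex \cite{GKL}.

The two extreme members of the family $Y(x)$ are understood. Rietsch \cite{R1} conjectured that $Y(e)_{\ge0}$ is a cube as a cell-decomposed space. Abe--Zeng \cite{AZ2} proved this in type A. Abe--Gui--Zeng \cite{AGZ} proved it in all types by identifying $Y(e)_{\ge0}$ with the strongly dominant weight polytope of \cite{BGH}. At the semisimple end one finds the whole weight polytope. This goes back to the work of Tomei \cite{To} and Bloch--Flaschka--Ratiu \cite{BFR} on Jacobi matrices; see \cite{BK} for the link with total positivity.

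In this paper we treat all regular elements of the cone
\[
\fb_{\ge0}=\Big\{x=h+\sum_{i\in I}a_ie_i\ \Big|\ h\in\ft_\R,\ a_i\ge0\Big\}.
\]
For such $x$ we put $K=\{i\in I\mid a_i>0\}$. We call $x$ \emph{dominant} if $\alpha_i(h)\ge0$ for all $i$, with strict inequality for $i\notin K$. Dominant elements are regular. Every regular element with real eigenvalues is conjugate to a unique dominant element of the form $e+h$, and it also has a dominant Jordan normal form. Fix a regular dominant weight $\lambda$ and consider the \emph{partitioned weight polytope}
\[
\Pol_K=\{\mu\in\Conv(W\lambda)\mid\langle\mu,\alpha_k^\vee\rangle\ge0\text{ for }k\in K\}.
\]
Horiguchi--Masuda--Shareshian--Song \cite{HMSS} related its toric orbifold to the cohomology of regular Hessenberg varieties. Our main theorem realizes the polytope inside these varieties.

\begin{theorem}\label{main}
Let $x$ be dominant. There is a homeomorphism from $\Pol_K$ onto the closure of $Y(x)_{>0}$ which maps the interior onto $Y(x)_{>0}$. If $K=I$ or $K=\emptyset$, then this closure is $Y(x)_{\ge0}$, and the open faces are mapped onto the Richardson strata.

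In particular, for every $h$ in the closed dominant chamber, $Y(e+h)_{\ge0}$ is a regular CW-complex, homeomorphic to a cube as a cell-decomposed space.
\end{theorem}

The main theorem of \cite{AGZ} is the case $x=e$. The second theorem shows that the statement about $Y(x)_{\ge0}$ cannot be extended further in $\fb_{\ge0}$, apart from the symmetry $Y(-h)=Y(h)$.

\begin{theorem}\label{class}
Let $G$ be simple of rank $n\ge2$, and let $x\in\fb_{\ge0}$ be regular. The following are equivalent.
\begin{enumerate}
\item $Y(x)_{\ge0}$ with its Richardson strata is homeomorphic to an $n$-dimensional polytope with its open faces.
\item $Y(x)_{\ge0}$ is homeomorphic to a closed $n$-ball.
\item $Y(x)_{\ge0}$ is the closure of $Y(x)_{>0}$.
\item Either $K=I$ and $x$ is dominant, or $K=\emptyset$ and one of $\pm x$ is dominant.
\end{enumerate}
\end{theorem}

One would like a regularity theorem for every Hessenberg space $H\supseteq H_0$, containing both \cite{AGZ} and the theorem of \cite{GKL} for $G/B$. We show that this is false, already for $x=e$ in $SL_4$. In type A, if $x=e+h$ with all $\alpha_i(h)>0$, it holds only for $H=H_0$ and $H=\fg$ (Theorem~\ref{fail}). For $x=e$ and arbitrary $G$ and $H$, we prove that the totally nonnegative part is contractible and is paved by a point and half-spaces (Proposition~\ref{half}). We do not know whether it is always a ball.

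Some remarks on the proofs are in order. The argument of \cite{AGZ} rests on a parametrization theorem of Lam--Rietsch \cite{LR}, which concerns $x=e$. We use instead Rietsch's description of the equivariant Peterson variety by critical points of a superpotential \cite{R2}. The method of finding a totally positive critical point by minimization, and of proving its uniqueness by convexity, is due to Rietsch \cite{R1,R3} and Chhaibi \cite{Ch}. We give the argument in full because we need to allow $a_i=0$. For $K=I$ we use the coordinates $(\Delta_i,q_i)$ of Abe--Zeng \cite{AZ1}, as in \cite{AGZ}, and reach the boundary by a finiteness argument. For general $K$ we construct the homeomorphism from the cube of a Levi subgroup.

Section~\ref{notation} fixes notation. Section~\ref{positive} parametrizes $Y(x)_{>0}$, and Section~\ref{polytope} describes $\Pol_K$. Theorem~\ref{main} is proved in Sections~\ref{cube} and~\ref{general}, and Theorem~\ref{class} in Section~\ref{converse}. Section~\ref{larger} concerns larger Hessenberg spaces. Two elementary lemmas are proved in the Appendix.

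\section{Notation}\label{notation}

\subsection{Set up}
Let $B^-$ be the opposite Borel subgroup, and let $U,U^-$ be the unipotent radicals of $B,B^-$. We write $\Phi$ for the root system, $W$ for the Weyl group, and $\alpha_i,\alpha_i^\vee,\varpi_i,\varpi_i^\vee$ for the simple roots, simple coroots, fundamental weights and fundamental coweights. Put
\[
u_i(t)=\exp(te_i),\qquad y_i(t)=\exp(tf_i),\qquad \dot s_i=u_i(-1)y_i(1)u_i(-1),
\]
and define $\dot w$ by any reduced word. The Schubert cells are $X_w^\circ=B\dot wB/B$ and $\Omega_w^\circ=B^-\dot wB/B$. Let $\chi_i\colon U\to\C$ be the homomorphism with $\chi_i(u_j(t))=\delta_{ij}t$. We use the same symbol for its analogue on $U^-$.

Let $(\ ,\ )$ be the Killing form and $d_i=(e_i,f_i)>0$. Then
\begin{equation}\label{form}
(\nu,\nu')=\sum_i d_i\,\alpha_i(\nu)\,\varpi_i(\nu')\qquad(\nu,\nu'\in\ft_\R).
\end{equation}
We put $T_{>0}=\exp\ft_\R$, and $\nu(c)=\exp((\log c)\nu)$ for $c>0$. For $t\in T$, the element $|t|\in T_{>0}$ is defined by $\varpi_i(|t|)=|\varpi_i(t)|$.

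For $J\subseteq I$, let $P_J=L_JN_J$ and $P_J^-=L_JN_J^-$ be the standard parabolic subgroup and its opposite, with their Levi decompositions. Let $G_J$ be the derived group of $L_J$, which is simply connected. The symbols $B_J,U_J,T_J,W_J,\Phi_J$ refer to $G_J$, and we identify $G_J/B_J$ with $P_J/B$. Let $w_J$ be the longest element of $W_J$, let $w_0=w_I$, and let $W^J$ be the set of minimal representatives of $W/W_J$. Put $f_J=\sum_{j\in J}f_j$.

By Kostant \cite[Theorem~1.2]{Ko}, the group $U_J$ acts freely on $-f_J+\fb\cap\fl_J$, and two elements of this space that are $L_J$-conjugate are $U_J$-conjugate. Hence an element of $B\cap L_J$ fixing a point of $\sum_{j\in J}\C^\times f_j+\fb\cap\fl_J$ is central in $L_J$.

\begin{lemma}\label{open}
Let $P$ be any parabolic subgroup and let $z\in\operatorname{Lie}P$. If $\Ad_{g^{-1}}z\in\sum_{i\in I}\C^\times f_i+\fb$, then $gB$ lies in the open $P$-orbit.
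\end{lemma}

\subsection{Total positivity}
The monoids $U_{\ge0}$ and $U^-_{\ge0}$ are generated by the $u_i(t)$ and the $y_i(t)$, respectively, with $t\ge0$. We use the following standard facts. For (P1)--(P3), see \cite{Lu} and \cite[Section~4]{AGZ}.

\begin{itemize}
\item[(P1)] For a reduced word $(i_1,\dots,i_m)$ of $w$, the map $(t_k)\mapsto y_{i_1}(t_1)\cdots y_{i_m}(t_m)$ is a diffeomorphism from $\R_{>0}^m$ onto $U^-(w)=U^-_{\ge0}\cap B\dot wB$. The monoid $U^-_{\ge0}$ is closed. The set $U^-_{>0}=U^-(w_0)$ is open in $U^-(\R)$ and stable under multiplication by $U^-_{\ge0}$. The analogous statements hold for $U$. Moreover,
\[
U^-(w)B/B=(G/B)_{\ge0}\cap\Omega_1^\circ\cap X_w^\circ,
\]
and this set is open in $X_w^\circ(\R)$.
\item[(P2)] We have $(G/B)_{>0}=U^-_{>0}B/B=U_{>0}\dot w_0B/B$, with closure $(G/B)_{\ge0}$. For $u\in U_J$, the flag $u\dot w_JB$ is totally nonnegative if and only if $u\in(U_J)_{\ge0}$.
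\item[(P3)] We have $U_{>0}T_{>0}(G/B)_{\ge0}\subseteq U^-_{\ge0}B/B$. If all $a_i>0$, then $\exp(\sum a_ie_i)\in U_{>0}$.
\item[(P4)] For $w\in W^J$, we have $(\dot wP_J/B)_{\ge0}=\dot w\,(G_J/B_J)_{\ge0}$.
\end{itemize}
Fact (P4) is the Marsh--Rietsch parametrization \cite[Theorem~11.3]{MR}, applied to reduced words of elements of $wW_J$ that begin with a word for $w$. By (P1), a subset of $U_{\ge0}$ or $U^-_{\ge0}$ on which every $\chi_i$ is bounded is relatively compact.

\subsection{The functions $\Delta_i$ and $q_i$}
Fix $x=h+\sum a_ie_i\in\fb_{\ge0}$. Let $v_i$ be a highest weight vector of the $i$th fundamental representation, and let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. For $gB\in Y(x)$, define $q_i(g)$ by
\[
\Ad_{g^{-1}}x\in-\sum_iq_i(g)f_i+\fb .
\]
Both functions are right $U$-invariant. For $t\in T$ we have $\Delta_i(gt)=\varpi_i(t)\Delta_i(g)$ and $q_i(gt)=\alpha_i(t)q_i(g)$. Thus the set $J(gB)=\{i\mid q_i(g)\ne0\}$ is well defined.

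Let $x_J$ be the image of $x$ under the projection $\fp_J\to\fg_J$ along the radical. It is dominant if $x$ is. The intersection $Y(x)\cap G_J/B_J$ is the variety $Y_J(x_J)$ attached to $G_J$. For $i\in J$, the functions $\Delta_i,q_i$ restrict to the corresponding functions for $G_J$. For $i\notin J$ they restrict to $1$ and $0$; see \cite[Proposition~3.6]{AGZ} for $\Delta_i$.

Write $w_0\alpha_i=-\alpha_{i^*}$. Since $\Ad_{\dot w_0^{-1}}e_i=-f_{i^*}$ \cite[Lemma~6.2]{AGZ}, we have
\begin{equation}\label{qu}
q_{i^*}(u\dot w_0)=a_i+\alpha_i(h)\chi_i(u)\qquad(u\in U,\ u\dot w_0B\in Y(x)).
\end{equation}
For $y\in U^-$ with $yB\in Y(x)$, let $\omega_i(y)$ be the value of $\varpi_i$ on the $\ft$-component of $\Ad_{y^{-1}}x$. Then
\begin{equation}\label{eigen}
x\,yv_i=\omega_i(y)\,yv_i-q_i(y)\,yf_iv_i,\qquad \omega_i(y)=\varpi_i(h)+a_i\chi_i(y).
\end{equation}
The second formula is the coefficient of $v_i$ in the first.

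\section{Totally positive part of $Y(x)$}\label{positive}

\subsection{A factorization}
Fix a reduced word $(i_1,\dots,i_\ell)$ of $w_0$, and let $t_1,\dots,t_\ell$ be the resulting coordinates on $U^-_{>0}$. Each $y\in U^-_{>0}$ factors uniquely as
\begin{equation}\label{fact}
y=u\,\tau\dot w_0\,u'\qquad(u,u'\in U,\ \tau\in T).
\end{equation}
By (P2), the factor $u$ runs over $U_{>0}$. Applying the anti-automorphism of $G$ that fixes all $u_i(t)$ and $y_i(t)$, we get $u'\in U_{>0}$ as well. The identity
\begin{equation}\label{sl2}
y_i(t)=u_i(1/t)\,\alpha_i^\vee(1/t)\,\dot s_i\,u_i(1/t)
\end{equation}
gives $\tau=\prod_k\beta_k^\vee(t_k)^{-1}$, where $\beta_k^\vee=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee$. So $\tau\in T_{>0}$, and $\log\tau$ is linear in the $\log t_k$.

The coefficients of the lowest weight vector $\dot w_0v_i$ in $yv_i$ and in $yf_iv_i$ are
\begin{equation}\label{low}
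(w_0\varpi_i)(\tau)\qquad\text{and}\qquad(w_0\varpi_i)(\tau)\,\chi_i(u').
\end{equation}
The second is a generalized minor of $y$. By \cite[Theorem~5.8]{BZ}, every generalized minor is a polynomial in the $t_k$ with nonnegative coefficients. Therefore $\chi_i(u')$ is a Laurent polynomial in the $t_k$ with nonnegative coefficients.

\subsection{Parametrization of $Y(x)_{>0}$}

\begin{proposition}\label{param}
Let $x$ be dominant. The map
\[
Y(x)_{>0}\to\R_{>0}^I\quad;\quad yB\mapsto(q_i(y))_{i\in I}\qquad(y\in U^-_{>0})
\]
is a bijection with real analytic inverse.
\end{proposition}

\begin{proof}
The values $q_i(y)$ are positive by \eqref{qu} and \eqref{fact}. Given $q\in\R_{>0}^I$, define a function on $U^-_{>0}$ by
\[
\mathcal W(y)=\sum_id_i\big(a_i\chi_i(y)+q_i\chi_i(u')\big)-(h,\log\tau).
\]

We first find its critical points. For $\eta\in\mathfrak u_\R$ and small $\varepsilon$, write $y\exp(\varepsilon\eta)=b_\varepsilon y_\varepsilon$ with $b_\varepsilon\in B$ and $y_\varepsilon\in U^-$. Let $\Ad_y\eta=\eta_-+\eta_0+\eta_+$ be the triangular decomposition. At $\varepsilon=0$, the derivative of $y_\varepsilon y^{-1}$ is $\eta_-$, and that of $b_\varepsilon$ is $\eta_0+\eta_+$. Since $y_\varepsilon=b_\varepsilon^{-1}u\tau\dot w_0u'\exp(\varepsilon\eta)$, its factor $u'$ is $u'\exp(\varepsilon\eta)$, and $\log\tau$ has derivative $-\eta_0$. Hence
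\[
\frac{d}{d\varepsilon}\Big|_{0}\mathcal W(y_\varepsilon)=\Big(\Ad_{y^{-1}}x+\sum_iq_if_i,\ \eta\Big).
\]
The map $\eta\mapsto\eta_-$ is bijective, because $\fb\cap\Ad_y\mathfrak u=0$. So $y$ is critical exactly when $yB\in Y(x)$ and $q_i(y)=q_i$ for all $i$.

In the coordinates $\log t_k$, the function $\mathcal W$ is a linear function plus a positive combination of exponentials of linear functions. In particular it is convex. We claim that it tends to $+\infty$ along every ray.

Suppose that it does not along some ray. Then each exponential is bounded on the ray. So $u'$ is bounded, and so is $\chi_i(y)$ for $i\in K$. Applying the bounded element $y^{-1}u\tau=(\dot w_0u')^{-1}$ to $v_i$ shows that
\[
\varpi_i(\tau)\quad\text{and}\quad\varpi_i(\tau)\chi_i(y)\quad\text{are bounded for all }i.
\]
Thus the affine functions $\log\varpi_i(\tau)$ are nonincreasing on the ray. By \eqref{form},
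\[
-(h,\log\tau)=-\sum_id_i\alpha_i(h)\log\varpi_i(\tau).
\]
This does not tend to $+\infty$, and $x$ is dominant, so $\varpi_i(\tau)$ is constant for $i\notin K$. Hence all $\chi_i(y)$ are bounded, and $(y,u')$ converges along a sequence going to infinity on the ray. As $yu'^{-1}$ lies in the closed set $B\dot w_0$, the limit of $y$ lies in $U^-_{\ge0}\cap B\dot w_0B=U^-_{>0}$. This contradicts (P1) and proves the claim.

It follows that $\mathcal W$ attains a minimum. Its Hessian is positive definite, since $\mathcal W$ would be affine along a null direction of the Hessian, contrary to the claim. So the critical point is unique, and it is analytic in $q$ by the implicit function theorem.
\end{proof}

\section{Partitioned weight polytope}\label{polytope}

\subsection{Faces of $\Pol_K$}
The faces of $\Conv(W\lambda)$ are the polytopes $\Conv(wW_J\lambda)$ with $J\subseteq I$ and $w\in W^J$. The outward normals of the facets containing such a face form the set
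\[
R_{w,J}=\{w\varpi_j^\vee\mid j\notin J\}.
\]
Call $(w,J)$ \emph{admissible} if $w\in W^J$ and $w^{-1}\alpha_k>0$ for all $k\in K$. In this case put
\[
K_{w,J}=\{k\in K\mid w^{-1}\alpha_k\in\Phi_J\}.
\]
For $k\in K$, the numbers $\langle\alpha_k,\nu\rangle$ with $\nu\in R_{w,J}$ are nonnegative. They all vanish exactly when $k\in K_{w,J}$.

\begin{lemma}\label{faces}
The polytope $\Pol_K$ is simple. Its faces are indexed by the triples $(w,J,M)$ with $(w,J)$ admissible and $M\subseteq K_{w,J}$. The facets containing this face have outward normals $R_{w,J}\cup\{-\alpha_k^\vee\mid k\in M\}$.
\end{lemma}

\begin{proof}
For $\beta\in\Phi^+\setminus\Phi_J$, the coroot $w\beta^\vee$ is positive on $\Conv(wW_J\lambda)$. Also $w\Phi_J^+\subseteq\Phi^+$. So if this face meets $\Pol_K$, then $(w,J)$ is admissible, and $\alpha_k^\vee$ is positive on the face for $k\in K\setminus K_{w,J}$.

Conversely, let $(w,J)$ be admissible. The $\alpha_k^\vee$ with $k\in K_{w,J}$ vanish at the barycentre of the face. They are orthogonal to $R_{w,J}$, so together with $R_{w,J}$ they are linearly independent. Hence every $M\subseteq K_{w,J}$ occurs near the barycentre, and $\Pol_K$ is simple.
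\end{proof}

For $K=I$ we must have $w=1$, and the pairs $M\subseteq J\subseteq I$ give the face lattice of a cube, as in \cite{BGH}.

\subsection{Homogeneous coordinates}
Let $R$ be the union of the $R_{w,J}$ over all admissible pairs. A point $p=(\xi,\zeta)\in\R_{\ge0}^K\times\R_{\ge0}^R$ has \emph{type} $(w,J,M)$ if its zero coordinates are indexed by $M\sqcup R_{w,J}$. The points having one of the types in Lemma~\ref{faces} form an open subset $\widehat X_K$ of the orthant. Define a surjective homomorphism
\[
\pi\colon\R_{>0}^K\times\R_{>0}^R\to T_{>0}\quad;\quad(\xi,\zeta)\mapsto\prod_{k\in K}\alpha_k^\vee(\xi_k)\prod_{\nu\in R}\nu(\zeta_\nu)^{-1}.
\]
Then $\widehat X_K/\ker\pi$ is the nonnegative part of the toric variety of $\Pol_K$, and the moment map gives a homeomorphism
\begin{equation}\label{moment}
\widehat X_K/\ker\pi\cong\Pol_K
\end{equation}
under which types correspond to open faces \cite[Sections~5.1 and~12.2]{CLS}. Let $\pi'(p)$ be the value of $\pi$ after the zero coordinates of $p$ are replaced by $1$. Two points $p,\tilde p$ of type $(w,J,M)$ lie in the same $\ker\pi$-orbit if and only if
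\begin{equation}\label{equiv}
\log\pi'(\tilde p)-\log\pi'(p)\in\operatorname{span}_\R\big(R_{w,J}\cup\{\alpha_k^\vee\mid k\in M\}\big).
\end{equation}

For $K=I$ we have $\widehat X_I=(\R_{\ge0}^2\setminus\{0\})^I$, and $\ker\pi\cong T_{>0}$ acts on the $i$th factor through the characters $(\varpi_i,\alpha_i)$.

\section{The case $K=I$}\label{cube}

In this section $x$ is dominant and all $a_i>0$. We note that
\begin{equation}\label{flow}
\exp(rx)\in U_{>0}T_{>0}\qquad(r>0).
\end{equation}
Indeed, $rx$ is $T_{>0}$-conjugate to $\sum a_ie_i+rh$, and $U_{>0}T_{>0}$ is open in $B(\R)$. So (P3) gives \eqref{flow} for small $r$, and the general case follows by taking powers.

\subsection{Richardson strata}

\begin{lemma}\label{strata}
Let $gB\in Y(x)$, and put $J=J(gB)$ and $M=\{i\mid\Delta_i(g)=0\}$. Then $gB\in\Omega_{w_M}^\circ$ and $M\subseteq J$. If $gB\in Y(x)_{\ge0}$, then $gB=u\dot w_JB$ with $u\in(U_J)_{\ge0}$.
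\end{lemma}

\begin{proof}
We may take $g=y\dot w$ with $y\in U^-$. Since $\Ad_{y^{-1}}x\in\sum a_ie_i+\fb^-$, the element $\Ad_{g^{-1}}x$ has a nonzero component in each $\fg_{w^{-1}\alpha_i}$. So each $w^{-1}\alpha_i$ is positive or the negative of a simple root. This forces $w=w_{M'}$ for some $M'\subseteq I$ \cite[Lemma~3.1]{AGZ}, and the same components give $q_i(g)\ne0$ for $i\in M'$. Also $\Delta_i(g)=0$ exactly when $w\varpi_i\ne\varpi_i$, so $M'=M$.

Now let $gB$ be totally nonnegative. By \eqref{flow} and (P3), we have $\exp(x)gB=y'B$ with $y'\in U^-_{\ge0}$. Since $\exp(x)$ centralizes $x$, this flag lies in $Y(x)$ and $J(y'B)=J$. For $i\notin J$, formula \eqref{eigen} shows that $y'v_i$ is an eigenvector of $x$ with eigenvalue $\varpi_i(h)+a_i\chi_i(y')$. The eigenvalues of $x$ in this representation are those of $h$, and they are at most $\varpi_i(h)$. Hence $\chi_i(y')=0$ for $i\notin J$, and so $y'\in U_J^-$.

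Therefore $gB\in\exp(-x)P_J/B=G_J/B_J$. Lemma~\ref{open} for $G_J$ gives $gB\in X^\circ_{w_J}$, and (P2) completes the proof.
\end{proof}

\subsection{A finite map}
Put $\widehat Y=\{gU\in G/U\mid gB\in Y(x)\}$. By Lemma~\ref{strata} we have a $T$-equivariant morphism
\[
\psi\colon\widehat Y\to(\C^2\setminus\{0\})^I\quad;\quad gU\mapsto(\Delta_i(g),q_i(g))_{i\in I}.
\]

\begin{lemma}\label{finite}
The map $\psi$ is proper and has finite fibres.
\end{lemma}

\begin{proof}
Take a sequence in $\widehat Y$ whose image converges. Since $Y(x)$ is compact, after passing to a subsequence we may write it as $g_mt_mU$, with $t_m\in T$ and $g_m$ convergent. Suppose that $\log|t_m|$ is unbounded. We may assume that it goes to infinity with limiting direction $\nu\ne0$. As $(\nu,\nu)>0$, formula \eqref{form} gives an index $i$ with $\varpi_i(\nu)\alpha_i(\nu)>0$. The $i$th component of $\psi(g_mt_m)$ then tends to $0$ or to $\infty$, which is a contradiction. So $\psi$ is proper. Its fibres are compact algebraic subsets of the quasi-affine variety $G/U$, hence finite.
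\end{proof}

\begin{lemma}\label{extend}
Let $X\supseteq\R_{>0}^m$ be open in $\R^m_{\ge0}$, and let $\gamma$ be a continuous map from $\R^m_{>0}$ to a metric space. Suppose that for each $p\in X$ there is a finite set $Z_p$ with the following property: whenever $p_k\to p$, a subsequence of $\gamma(p_k)$ converges to a point of $Z_p$. Then $\gamma$ extends continuously to $X$.
\end{lemma}

\subsection{The cube}
For $p=(\xi_i,\zeta_i)_{i\in I}$ with positive coordinates, define $t\in T_{>0}$ by $\varpi_i(t)=\xi_i$. By Proposition~\ref{param} there is a unique $y\in U^-_{>0}$ with $yB\in Y(x)$ and $q_i(y)=\zeta_i\alpha_i(t)^{-1}$. Put $\gamma(p)=ytU$. This defines a continuous $T_{>0}$-equivariant map, inverse to the restriction of $\psi$ to $\widehat Y\cap(U^-_{>0}T_{>0}U/U)$.

\begin{theorem}\label{cubethm}
The map $\gamma$ extends to a continuous map $\gamma\colon\widehat X_I\to\widehat Y$ with $\psi\circ\gamma=\mathrm{id}$. It induces a homeomorphism $\widehat X_I/T_{>0}\to Y(x)_{\ge0}$, which maps the points of type $(1,J,M)$ onto $Y(x)_{\ge0}\cap\Omega^\circ_{w_M}\cap X^\circ_{w_J}$.
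\end{theorem}

\begin{proof}
The extension exists by Lemmas~\ref{finite} and~\ref{extend}. By continuity it is an equivariant section of $\psi$, and it induces a map to $Y(x)_{\ge0}$. If $\gamma(p)$ and $\gamma(\tilde p)$ give the same flag, then $\tilde p=p\cdot t$ for some $t\in T$, and hence $\tilde p=p\cdot|t|$. So the induced map is injective.

To prove surjectivity, first let $g\in U_{\ge0}\dot w_0T_{>0}$ with $gB\in Y(x)$. By \eqref{flow} and \eqref{fact}, for $r>0$ we have
\[
\exp(rx)g\in U_{>0}\dot w_0T_{>0}\subseteq U^-_{>0}T_{>0}U .
\]
Thus $\exp(rx)gU=\gamma(\psi(\exp(rx)g))$. Letting $r\to0$, we obtain
\begin{equation}\label{top}
\psi(g)\in\widehat X_I\qquad\text{and}\qquad gU=\gamma(\psi(g)).
\end{equation}
In particular $\psi(g)$ determines $gU$ among such elements.

By Lemma~\ref{strata}, an arbitrary point of $Y(x)_{\ge0}$ is $u\dot w_JB$, where $u\in(U_J)_{\ge0}$ and $J$ indexes the nonzero $q_i$. Put $p=\psi(u\dot w_J)$. Its components outside $J$ equal $(1,0)$, so $p\in\widehat X_I$ by \eqref{top} for $G_J$. By Lemma~\ref{strata} again, $\gamma(p)=\tilde u\dot w_JtU$ with $\tilde u\in(U_J)_{\ge0}$ and $t\in T$. Taking absolute values gives $\psi(\tilde u\dot w_J|t|)=p$. The components outside $J$ show that $|t|\in T_J$. Now \eqref{top} for $G_J$ yields $\tilde u\dot w_JB=u\dot w_JB$.

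So the induced map is a continuous bijection from a compact space, hence a homeomorphism. The assertion on strata follows from Lemma~\ref{strata}.
\end{proof}

\section{The map $\Gamma\colon\Pol_K\to Y(x)_{\ge0}$}\label{general}

Now let $x$ be any dominant element, so that $x\in\fl_K$. Let $\gamma_K$ be the map of Theorem~\ref{cubethm} for $G_K$ and $x_K$.

\subsection{Construction of $\Gamma$}
Let $\mathcal S$ be the set of $z\in-f_K+\fb\cap\fl_K$ such that $\ad z$ is invertible on $\fn_K^-$. For $z\in\mathcal S$ there is a unique $\theta(z)\in N_K^-$ with
\begin{equation}\label{theta}
\Ad_{\theta(z)^{-1}}z=z-f_{I\setminus K}\in-f_I+\fb ,
\end{equation}
and it depends continuously on $z$. Indeed, $\ad z$ preserves the grading of $\fn_K^-$ by $\sum_{i\notin K}\varpi_i^\vee$, so one solves for $\log\theta(z)$ degree by degree.

For $p=(\xi,\zeta)\in\widehat X_K$ and $k\in K$, put $Q_k=\prod_\nu\zeta_\nu^{\langle\alpha_k,\nu\rangle}$. If $p$ has type $(w,J,M)$, then $Q_k\ne0$ exactly when $k\in K_{w,J}$. Hence $(\xi_k,Q_k)\ne(0,0)$, and we may choose $l\in G_K$ representing $\gamma_K(\xi,Q)$. When all coordinates of $p$ are positive, define
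\begin{equation}\label{Gamma}
c=\prod_{\nu\in R}\nu(\zeta_\nu)^{-1},\qquad z=\Ad_{(lc)^{-1}}x,\qquad\Gamma(p)=l\,c\,\theta(z)B .
\end{equation}
Here $z\in\mathcal S$. Indeed, $Q_k\alpha_k(c)=1$, and the eigenvalues of $\ad z$ on $\fn_K^-$ are the negative numbers $-\beta(h)$ with $\beta\in\Phi^+\setminus\Phi_K$. The flag $\Gamma(p)$ does not depend on the choice of $l$, because $U_K$ fixes $f_{I\setminus K}$, which makes $\theta$ equivariant for $U_K$.

\begin{lemma}\label{interior}
Let $p$ have positive coordinates, and put $t=\pi(p)$. Then $\Gamma(p)$ is the point $yB\in Y(x)_{>0}$ with $q_i(y)=\alpha_i(t)^{-1}$ for all $i\in I$.
\end{lemma}

\begin{proof}
Take this $y\in U^-_{>0}$ from Proposition~\ref{param}, and write $yt=y_Kt\,\theta'$ with $y_K\in U_K^-$ and $\theta'\in N_K^-$. A reduced word for $w_0$ beginning with one for $w_K$ shows that $y_K\in(U_K^-)_{>0}$. We have $\Ad_{(yt)^{-1}}x\in-f_I+\fb$. Projecting from $\fp_K^-$ to $\fl_K$ gives $\Ad_{(y_Kt)^{-1}}x\in-f_K+\fb$. By the definition of $\gamma_K$, we may therefore take $l=y_K\prod_k\alpha_k^\vee(\xi_k)$, so that $lc=y_Kt$. Then $\Ad_{\theta'^{-1}}z$ lies in both $z+\fn_K^-$ and $-f_I+\fb$. Hence $\theta'=\theta(z)$.
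\end{proof}

\subsection{Extension to the boundary}

\begin{proposition}\label{embed}
The map $\Gamma$ extends continuously to $\widehat X_K$ and induces an injection $\widehat X_K/\ker\pi\to Y(x)_{\ge0}$. If $p$ has type $(w,J,M)$, then
\begin{equation}\label{type}
J(\Gamma(p))=J\qquad\text{and}\qquad\Gamma(p)\in\dot wP_J/B .
\end{equation}
\end{proposition}

\begin{proof}
Fix $p$ of type $(w,J,M)$, and put
\[
K'=K_{w,J},\qquad x'=h+\sum_{k\in K'}a_ke_k .
\]
Note that $L_{K'}\subseteq\dot wL_J\dot w^{-1}$ and $x-x'\in\Ad_{\dot w}\fn_J$.

\smallskip\noindent\textbf{Continuity.}
By Lemma~\ref{strata} for $G_K$, we may choose the representative $l$ at $p$ to lie in $L_{K'}$. Extend any such choice continuously to a neighbourhood of $p$. Write $c=c'c''$, where $c''$ collects the factors with $\nu\in R_{w,J}$. Then $c'$ is continuous near $p$. Let $m\in L_{K'}$ be the value of $lc'$ at $p$.

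The element $z+f_K$ is obtained by applying $\Ad_{c^{-1}}$ to the $\fb$-component of $\Ad_{l^{-1}}x$. On $\fg_\beta$ with $\beta\in\Phi_K^+$, this operator is multiplication by $\prod_\nu\zeta_\nu^{\langle\beta,\nu\rangle}$. This monomial has nonnegative exponents, and it vanishes at $p$ exactly when $\beta\notin\Phi_{K'}$. So $z$ extends continuously near $p$, with value
\begin{equation}\label{zp}
z_p=\Ad_{m^{-1}}x'-f_{K\setminus K'}
\end{equation}
at $p$. The eigenvalues of $\ad z$ on $\fn_K^-$ are constant, so $\theta(z)$ extends continuously too.

By \eqref{zp} we have $z_p\in\Ad_{\dot w}\fp_J^-$. By \eqref{theta} and Lemma~\ref{open}, the flag $\theta(z_p)B$ lies in the open set
\[
\dot wP_J^-B/B\cong N_J^-\times G_J/B_J .
\]
Near $p$ we can thus write $\theta(z)B=\dot w\,\bar y\,\bar gB$, where $\bar y\in N_J^-$ and $\bar gB\in G_J/B_J$ vary continuously. The element
\[
\dot w^{-1}c''\dot w=\prod_{j\notin J}\varpi_j^\vee(\zeta_{w\varpi_j^\vee})^{-1}
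\]
fixes $G_J/B_J$ pointwise. It acts on the root spaces of $\fn_J^-$ by monomials in $\zeta$ which have nonnegative exponents and vanish at $p$. Therefore \eqref{Gamma} extends continuously near $p$, and
\begin{equation}\label{limit}
\Gamma(p)=m\,\dot w\,\bar gB,
\end{equation}
where $\bar g\in G_J$, and the flag $\bar gB$ depends only on $(w,J)$ and $z_p$.

At $p$, the element $\Ad_{(\dot w\bar y\bar g)^{-1}}z_p$ lies in $\fp_J^-$ and in $\sum_{i\in I}\C^\times f_i+\fb$. Projecting it to $\fl_J$ gives
\begin{equation}\label{generic}
\Ad_{(m\dot w\bar g)^{-1}}x'\in\sum_{j\in J}\C^\times f_j+\fb\cap\fl_J .
\end{equation}
Now \eqref{type} follows from \eqref{limit} and \eqref{generic}. By Lemma~\ref{interior} and continuity, $\Gamma$ is invariant under $\ker\pi$ and takes values in $Y(x)_{\ge0}$.

\smallskip\noindent\textbf{Injectivity.}
Suppose that $\Gamma(\tilde p)=\Gamma(p)$. By \eqref{type}, the point $\tilde p$ has type $(w,J,\widetilde M)$ for some $\widetilde M$. Let $\tilde m\in L_{K'}$ be the element attached to it. Both $\Ad_{m^{-1}}x'$ and $\Ad_{\tilde m^{-1}}x'$ lie in $-f_{K'}+\fb\cap\fl_{K'}$, so they are $U_{K'}$-conjugate by Kostant's theorem. After changing the representative $l$ at $\tilde p$, we may assume that they are equal. Then $z_{\tilde p}=z_p$, and \eqref{limit} gives $\tilde m\dot w\bar gB=m\dot w\bar gB$.

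The element $(m\dot w\bar g)^{-1}\tilde m\dot w\bar g$ therefore lies in $B\cap L_J$, and it fixes the element \eqref{generic}. So it is central in $L_J$. This means that $\tilde m=mt$, where $t\in T$ and $(w\alpha_j)(t)=1$ for $j\in J$. In particular, $\log|t|\in\operatorname{span}_\R R_{w,J}$.

We have $\Delta_i(l)=\xi_i$ for $i\in K$, and $\Delta_i(l)=1$ otherwise. Hence
\[
M=\{i\mid\Delta_i(m)=0\},\qquad \Delta_i(m)=\varpi_i(\pi'(p))\quad(i\notin M),
\]
and likewise for $\tilde p$. It follows that $\widetilde M=M$ and that $\varpi_i(\pi'(\tilde p))=\varpi_i(\pi'(p)|t|)$ for $i\notin M$. This implies \eqref{equiv}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By \eqref{moment} and Proposition~\ref{embed}, the map $\Gamma$ embeds the compact space $\Pol_K$ in $Y(x)_{\ge0}$. By Lemma~\ref{interior} it maps the interior onto $Y(x)_{>0}$, so its image is the closure of $Y(x)_{>0}$. For $K=I$, it is the homeomorphism of Theorem~\ref{cubethm}.

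It remains to treat $K=\emptyset$, where $x=h$. Let $gB\in Y(h)_{\ge0}$ and $J=J(gB)$. The subalgebra $\Ad_g\fp_J$ contains the regular element $h$, and hence $\ft$. So $gB=\dot w\bar gB$ with $w\in W^J$ and $\bar g\in G_J$. The element $h'=(w^{-1}h)_J$ is dominant for $G_J$, and $\bar gB\in Y_J(h')_{\ge0}$ by (P4). By Lemma~\ref{open}, this flag lies in the open orbits of both $B_J$ and $B_J^-$, so it is totally positive for $G_J$. Thus
\[
Y(h)_{\ge0}=\bigsqcup_{J\subseteq I,\ w\in W^J}\dot w\,Y_J\big((w^{-1}h)_J\big)_{>0}.
\]
The piece indexed by $(w,J)$ lies in $\Omega_w^\circ\cap X^\circ_{ww_J}$, so the pieces are the Richardson strata. Each is a single $T_{>0}$-orbit by Proposition~\ref{param}. The image of $\Gamma$ is $T_{>0}$-stable. By \eqref{type}, it meets this piece exactly in the image of the open face $(w,J,\emptyset)$. Hence this open face is mapped onto the whole piece.\qed

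\section{Proof of Theorem~\ref{class}}\label{converse}

Theorem~\ref{main} gives (4)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Note that both $B$ and $\dot w_0B$ lie in $Y(x)_{\ge0}$. Since $Y(x)$ is irreducible of dimension $n$, the complement of $\Omega_1^\circ\cap X^\circ_{w_0}$ in it has smaller dimension. So $Y(x)_{\ge0}\setminus Y(x)_{>0}$ is a semialgebraic set of dimension less than $n$. This gives (2)$\Rightarrow$(3). We now assume (3) and prove (4).

\subsection{The case $K\ne I$}
Let $i,j$ be adjacent in the Dynkin diagram. There is a homomorphism from $\fb$ to the upper triangular $3\times3$ matrices with $e_i\mapsto E_{12}$, $e_j\mapsto E_{23}$, and $e_k\mapsto0$ for all other $k$. It sends $h$ to a diagonal matrix with successive differences $\alpha_i(h),\alpha_j(h)$. The image of $u\in U_{>0}$ is a totally positive unipotent matrix, so its corner entry is $\kappa\,\chi_i(u)\chi_j(u)$ with $0<\kappa<1$.

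If $u\dot w_0B\in Y(x)$, then the image of $\Ad_{u^{-1}}x$ has corner entry zero. After division by $\chi_i(u)\chi_j(u)$, this condition reads
\begin{equation}\label{heis}
\frac{a_i}{\chi_i(u)}+\kappa\,\alpha_i(h)=\frac{a_j}{\chi_j(u)}+(1-\kappa)\,\alpha_j(h).
\end{equation}
If $\emptyset\ne K\ne I$, choose adjacent $i\in K$ and $j\notin K$. By \eqref{heis}, the function $\chi_i(u)$ is bounded away from zero on $Y(x)_{>0}$. So $\dot w_0B$ is not in the closure of this set, contrary to (3).

If $K=\emptyset$, then all $\alpha_i(h)\ne0$ because $x$ is regular. By (3), the set $Y(x)_{>0}$ is nonempty. So \eqref{heis} shows that all $\alpha_i(h)$ have the same sign.

\subsection{The case $K=I$}
After conjugating by $T_{>0}$, we may assume that $x=e+h$. Let $y\in U^-_{>0}$ with $yB\in Y(x)$. Taking lowest weight coefficients in \eqref{eigen} and using \eqref{low}, we find
\[
q_j(y)\chi_j(u')=\omega_j(y)-(w_0\varpi_j)(h).
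\]
Since $\chi_j(u')>0$, condition (3) implies that
\begin{equation}\label{sign}
q_j(y)\big(\omega_j(y)-(w_0\varpi_j)(h)\big)\ge0\qquad(y\in U^-_{\ge0},\ yB\in Y(x)).
\end{equation}

Call $h'\in\ft_\R$ \emph{reachable} if $\Ad_{y^{-1}}x=e+h'$ for some $y\in U^-_{\ge0}$. We have
\[
\Ad_{y_j(t)^{-1}}(e+h')=e+h'+t\alpha_j^\vee-t\big(t+\alpha_j(h')\big)f_j .
\]
So if $h'$ is reachable and $\alpha_j(h')<0$, then $s_jh'$ is reachable. For any reachable $h'$ and any $j$, applying \eqref{sign} to $y\,y_j(t)$ gives
\[
\big(t+\alpha_j(h')\big)\big(t+\varpi_j(h')-(w_0\varpi_j)(h)\big)\ge0\qquad(t>0).
\]
If one factor has a positive root, then the two factors must coincide. That is,
\begin{equation}\label{rule}
\alpha_j(h')<0\ \text{ or }\ \varpi_j(h')<(w_0\varpi_j)(h)\quad\Longrightarrow\quad(s_j\varpi_j)(h')=(w_0\varpi_j)(h).
\end{equation}

Suppose that $h$ is not in the dominant chamber. Starting from $h$, apply steps $h'\mapsto s_jh'$ with $\alpha_j(h')<0$ until an element $h^+$ of the dominant chamber is reached. Let the last step be $s_jh^+\mapsto h^+$, so that $\alpha_j(h^+)>0$. Then \eqref{rule} for $h'=s_jh^+$ gives
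\[
(w_0\varpi_j)(h)=\varpi_j(h^+).
\]
Each step adds a positive multiple of a simple coroot, so $\varpi_j(h)<\varpi_j(h^+)$. Now \eqref{rule} for $h'=h$ gives $(s_j\varpi_j)(h)=\varpi_j(h^+)$.

As $\alpha_j(h^+)>0$, only one weight in $W\varpi_j$ takes the value $\varpi_j(h^+)$ on $h^+$. The same is then true on $h\in Wh^+$. Hence $s_j\varpi_j=w_0\varpi_j$, and $\alpha_j=\varpi_j-w_0\varpi_j$ is a dominant weight. This is impossible, because $j$ has a neighbour in the Dynkin diagram.\qed

\section{Larger Hessenberg spaces}\label{larger}

A Hessenberg space is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. We put $\Hess(x,H)=\{gB\mid\Ad_{g^{-1}}x\in H\}$. Call a positive root $\beta$ \emph{missing} if $\fg_{-\beta}\not\subseteq H$.

\subsection{Failure of regularity}

\begin{theorem}\label{fail}
Let $G=SL_{n+1}$, let $H_0\subsetneq H\subsetneq\fg$, and let $x$ be dominant. Assume one of the following:
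\begin{itemize}
\item[(a)] some minimal missing root has height at least $3$;
\item[(b)] $\alpha_i(h)>0$ for all $i$.
\end{itemize}
Then the Richardson strata of $\Hess(x,H)_{\ge0}$ are not the cells of a CW-complex.
\end{theorem}

For example, (a) covers $x=e$ and the Hessenberg function $(3,4,4,4)$.

\begin{proof}
It suffices to find a stratum whose closure meets another stratum of at least the same dimension. We may look for them in the flag variety of a Levi subgroup.

(a) Passing to the support of the given root, we may assume that $n\ge3$ and that $H$ is defined by the vanishing of the $(n+1,1)$-entry. Let $J=\{1,\dots,n-1\}$. Since $\fp_J\subseteq H$, the set $(G_J/B_J)_{>0}$ is a stratum.

By (P1), the stratum in $\Omega_1^\circ\cap X^\circ_{w_Js_n}$ consists of flags $y\,y_n(t)B$ with $y\in(U_J^-)_{>0}$ and $t>0$. Put $A=y^{-1}xy\in\fp_J$. The Hessenberg condition is $tA_{n1}=0$. The function $A_{n1}$ is not identically zero, since the conjugates of $x_J\ne0$ span $\fg_J$. It vanishes on the nonempty set $Y_J(x_J)_{>0}$, since $n\ge3$. So this stratum is nonempty and has dimension at most $\ell(w_J)$. Letting $t\to0$ shows that its closure meets $(G_J/B_J)_{>0}$.

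(b) We may assume that (a) fails. Then some roots of height $2$ are missing and some are not. Passing to a Levi subgroup, and applying the diagram automorphism if necessary, we may assume that $G=SL_4$ and that $H$ is defined by the vanishing of the entries $(4,1)$ and $(4,2)$. For $J=\{1,2\}$, the set $(G_J/B_J)_{>0}$ is a stratum of dimension $3$.

The stratum in $\Omega_1^\circ\cap X^\circ_{w_Js_3s_2}$ consists of flags $y\,y_3(t)y_2(r)B$ with $y\in(U_J^-)_{>0}$ and $t,r>0$. With $A=y^{-1}xy$, the two Hessenberg conditions are
\[
A_{31}=0,\qquad r\big(\alpha_3(h)-a_2\chi_2(y)+a_3t\big)=-A_{32}.
\]
The first says that $yB\in Y_J(x_J)_{>0}$, and then $-A_{32}=q_2(y)>0$. So $r$ is determined by $(y,t)$, and the stratum has dimension at most $3$. By \eqref{type} for the vertex $(1,\emptyset,\emptyset)$, the flag $B$ lies in the closure of $Y_J(x_J)_{>0}$. Hence we can choose $y$ with $a_2\chi_2(y)<\alpha_3(h)$. As $t\to0$, the value of $r$ tends to a positive number $r_0$. The flag then tends to $y\,y_2(r_0)B\in(G_J/B_J)_{>0}$.
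\end{proof}

\subsection{A paving by half-spaces}
The following weaker statement holds for every $G$ and $H$. The contraction in its proof follows Rietsch's argument for the Peterson variety \cite{R1}.

\begin{proposition}\label{half}
The space $\Hess(e,H)_{\ge0}$ is contractible. For $w\ne1$, its intersection with $X_w^\circ$ is empty or homeomorphic to a closed half-space, whose interior is the Richardson stratum in $\Omega^\circ_1\cap X_w^\circ$. In particular, $\Hess(e,H)_{>0}$ is an open cell whenever $H\supseteq H_0$.
\end{proposition}

\begin{proof}
Put $\rho^\vee=\sum_i\varpi_i^\vee$. The variety $\Hess(e,H)$ is stable under $\exp(re)$ and $\rho^\vee(c)$. By (P3), the maps $\exp(re)$ with $0\le r\le1$ deform $\Hess(e,H)_{\ge0}$ into its intersection with $\Omega_1^\circ$. This intersection is contracted to $B$ by $\rho^\vee(c)$ as $c\to\infty$.

Let $C$ be the set of real points of $\Hess(e,H)\cap X_w^\circ$, and assume that it is nonempty. It is a smooth manifold \cite{P1}. Choose $i$ with $w^{-1}\alpha_i<0$. Then $u\dot wB\mapsto\chi_i(u)$ is a well-defined function on $X_w^\circ$, and $\exp(re)$ increases it by $r$. So the map $(r,F)\mapsto\exp(re)F$ identifies $\R\times C_0$ with $C$, where $C_0=C\cap\{\chi_i=0\}$. As $c\to0$, the flow $\rho^\vee(c)$ contracts compact subsets of the manifold $C_0$ uniformly to $\dot wB$. Thus $C_0$ is an increasing union of open cells, and hence an open cell \cite{Br}.

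Let $F\in C_0$. As $r\to\infty$,
\[
\rho^\vee(1/r)\exp(re)F=\exp(e)\rho^\vee(1/r)F\longrightarrow\exp(e)\dot wB\in U^-(w)B/B .
\]
By (P1), it follows that $\exp(re)F\in U^-(w)B/B$ for large $r$. By (P3), if $\exp(re)F$ is totally nonnegative, then $\exp(r'e)F\in U^-(w)B/B$ for all $r'>r$. Finally, $\chi_i>0$ on $U^-(w)B/B$, by \eqref{sl2} and a reduced word beginning with $i$.

So there is a function $\phi\colon C_0\to\R_{\ge0}$ such that $C_{\ge0}=\{r\ge\phi(F)\}$, and the stratum in $\Omega_1^\circ\cap X_w^\circ$ is $\{r>\phi(F)\}$. The first set is closed and the second is open, so $\phi$ is continuous.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{open}}
The groups $g^{-1}Pg$ and $B$ share a maximal torus. After multiplying $g$ on the right by an element of $B$, we may assume that it is $T$. The Lie algebra of $g^{-1}Pg$ is then $T$-stable and contains $\Ad_{g^{-1}}z$, so it contains every $f_i$. Hence $g^{-1}Pg\supseteq B^-$, and $PgB/B$ is open.\qed

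\subsection{Proof of Lemma~\ref{extend}}
Surround the points of $Z_p$ by arbitrarily small disjoint open balls. If $D$ is a sufficiently small ball about $p$, then $\gamma(D\cap\R^m_{>0})$ lies in their union. This image is connected, so it lies in a single ball. Hence $\gamma$ has a limit at each $p\in X$, and these limits define a continuous extension.\qed

\end{document}
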